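\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\vx{{\sf x}}
\newcommand\vy{{\sf y}}

\title{A short proof that shellability is hard for balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pat\'ak and Tancer proved that deciding shellability of a triangulated
$d$-ball is NP-hard for every $d\geq 3$. We give a short, self-contained proof
of their theorem by a reduction from ordinary 3-SAT. The $3$-ball that we
assign to a formula consists of three layers of unit cubes, and it is
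triangulated by cutting it into smaller balls and coning each of them. The
proof needs no Bing's houses, turbines, collapses or planar formulas.
\end{abstract}
\bigskip

{\bf Keywords:} Shellability, NP-hardness, triangulated $3$-balls
\bigskip

\tableofcontents

\section{Introduction}
\label{s:intro}

Let $K$ be a \emph{pure} $d$-dimensional simplicial complex, that is, one whose
\emph{facets} (maximal faces) are all $d$-simplices. A \emph{shelling} of $K$
lists the facets so that each of them, apart from the first, meets the union of
its predecessors in a nonempty union of $(d-1)$-faces. If there is such a list,
then $K$ is \emph{shellable}.

A shelling of a pseudomanifold certifies that it is a ball or a sphere. From
dimension three on, this certificate need not exist. Well-known non-shellable
$3$-balls are due to Furch~\cite{furch24}, Rudin~\cite{rudin58} and
Bing~\cite{bing64}. Ziegler~\cite{ziegler98} surveys these examples, and
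Benedetti and Menara~\cite{bm26} give recent ones for spheres.

The algorithmic question goes back to Danaraj and Klee~\cite{dk78algo,dk78spheres},
who solved it for $2$-pseudomanifolds. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and
Wagner~\cite{gpptw19} showed that it is NP-hard for general $2$-complexes.
Santamar\'ia-Galvis and Woodroofe~\cite{sgw21} simplified that proof, and
Woodroofe~\cite{woodroofe26} recently obtained the corresponding result for
partitionability. The complexes in these reductions are far from being
manifolds. The case of balls was settled by Pat\'ak and Tancer.

\begin{theorem}[Pat\'ak and Tancer~\cite{pt23}]
\label{t:main}
For each fixed $d\geq 3$, deciding shellability is NP-hard on each of the
following classes of simplicial complexes:
\begin{enumerate}[(i)]
\item $d$-pseudomanifolds with boundary;
\item triangulated $d$-manifolds with boundary;
\item triangulated $d$-balls.
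\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{t:main}.
Complexes are given by their lists of facets. Our reduction always outputs a
ball, so it covers the three classes at once. We do not treat spheres, nor the
two further theorems of~\cite{pt23} about complexes embedded in $3$-space.

\paragraph{Proof method and related results.}
By taking cones, it is enough to deal with $d=3$. The proof in~\cite{pt23},
which is the only earlier one that we know of, starts from planar monotone
rectilinear 3-SAT. It thickens variants of Bing's house and of the turbines
from~\cite{sgw21}. Much of its length is spent on triangulating these gadgets
and on determining, case by case, which tetrahedra can be removed from them.

We rely on a single obstruction instead. In a shelling of a $3$-ball, a
tetrahedron can be attached along three triangles only if it completes the star
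of an interior vertex. Our ball has few interior vertices. It consists of a flat
\emph{table}, one \emph{rope} for each variable, and some single cubes called
\emph{plugs}. Each of these is triangulated as a cone over its boundary, and the
apexes are the only interior vertices. The rope of a variable $\vx$ has an arm
for $\vx$ and an arm for $\neg\vx$, and a shelling selects a literal by
completing the cone in its arm.

In a clause, the arms of the literals overlap cyclically. This produces a set of
tetrahedra in which every member has at least three neighbors. The last member
has to complete a star, and it turns out that it can only do so by selecting a
literal of the clause. Conversely, given a satisfying assignment, we lay each
rope on the table starting from its false end, and this yields a shelling.

Several ingredients come from earlier work. Reading a truth value from the
position of one distinguished triangle on a $2$-sphere is an idea
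of~\cite{gpptw19}; here that sphere is a vertex link. The variable gadget
of~\cite{pt23} is also a cone whose equator is covered by other gadgets, and our
table plays the part of their template. Lemma~\ref{l:cones} adapts their way of
shelling a cone attached along a disk. Building with thin layers of cubes, so
that the grid vertices lie on the boundary, is Bing's technique~\cite{bing64}.
Finally, our formulas are a variant of the linear formulas of Arkin et
al.~\cite{abckms18}. We prove everything that we use, except for the textbook
facts at the start of Section~\ref{s:prelim} and the hardness of 3-SAT.

\paragraph{Organization.}
Sections~\ref{s:prelim} and~\ref{s:shelling} contain general lemmas. The ball is
built in Section~\ref{s:construction}, and
Sections~\ref{s:sat=>shell}--\ref{s:shell=>sat} show that the reduction is
correct.

\section{Preliminaries}
\label{s:prelim}

\paragraph{Balls, links and cones.}
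Balls are piecewise linear, and a \emph{disk} is a $2$-ball. We write $v*K$ for
the cone over $K$ with apex $v$. We use the following standard facts.
\begin{itemize}
\item If two $d$-balls intersect in a $(d-1)$-ball lying in the boundary of
both, then their union is a $d$-ball~\cite[Corollary~3.16]{rs72}.
\item In a triangulated $3$-ball, the link of an interior vertex is a
$2$-sphere, and the link of a boundary vertex is a disk.
\item A shelling induces a shelling of every vertex link. The cone $v*K$ is
shellable exactly when $K$ is.
\item A shellable $2$-complex has trivial first homology, because each triangle
is attached along a nonempty connected set.
\end{itemize}

\paragraph{Shelling $2$-spheres.}
The next lemma is a form of the classical fact that shellings of $2$-spheres
never get stuck; see~\cite{dk78algo}. We recall the argument.

\begin{lemma}
\label{l:nested}
Let $D_1\subseteq\dots\subseteq D_r$ be disks that are subcomplexes of a
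triangulated $2$-sphere. Then the sphere has a shelling in which the triangles
of each $D_i$ form an initial segment.
\end{lemma}

\begin{proof}
After extending the sequence, we may assume that $D_1$ is a triangle and that
$D_r$ misses just one triangle. It then suffices to find, for disks
$D\subsetneq D'$, a triangle $t$ of $D'$ such that $t\cap D$ is an edge or a
union of two edges. Indeed, $D\cup t$ is then a disk again.

Consider the triangles of $D'$ outside $D$ that share an edge with $D$. If none
of them works, then each such $t$ meets $D$ in an edge and the opposite vertex.
The complement of $D\cup t$ in the sphere then has two components, and exactly
one of them, say $U_t$, lies in $D'$. Some triangle $t'$ in the closure of $U_t$
shares an edge with $D$, and it satisfies $U_{t'}\subsetneq U_t$. This is
impossible if $U_t$ was chosen minimal.
\end{proof}

\section{Shelling $3$-balls}
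\label{s:shelling}

This section provides one lemma for each direction of the reduction.

\subsection{Completing a star}

\begin{lemma}
\label{l:closing}
Consider a shelling of a triangulated $3$-ball, a tetrahedron $F$ and a vertex
$u$ of $F$. Assume that each of the three triangles of $F$ containing $u$ lies
in a tetrahedron preceding $F$. Then $u$ is an interior vertex, and $F$ is the
last tetrahedron containing $u$.
\end{lemma}

\begin{proof}
Write $F=u*t$, and let $L$ be the union of the triangles preceding $t$ in the
induced shelling of the link of $u$. By assumption, $\partial t\subseteq L$.
Since $L$ is shellable, the cycle $\partial t$ bounds in $L$. Hence $L\cup t$
carries a nonzero $2$-cycle. Neither a disk nor a proper subcomplex of a
$2$-sphere carries one. So the link is a sphere and it equals $L\cup t$.
\end{proof}

\subsection{Triangulating unions of cubes}
\label{ss:cones}

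By $[a,b,c]$ we denote the axis-parallel unit cube centered at
$(a,b,c)\in\mathbb{Z}^3$. We say that it lies \emph{over} $(a,b)$ at
\emph{level} $c$. The three axes point east, north and up. The vertices of these
cubes are \emph{grid vertices}, and their $2$-faces are \emph{squares}. Once and
for all, we split every square into two triangles by an arbitrary diagonal.

A \emph{piece} is a $3$-ball that is a union of cubes. A \emph{chain} is a
sequence of one or more pieces in which consecutive pieces intersect in a single
square, called a \emph{joint}, and nonconsecutive pieces are disjoint. In
particular, the joints of a chain are pairwise disjoint. The union of a chain is
a $3$-ball, which we call a \emph{cell}.

Suppose that a finite set of cubes is partitioned into pieces and that the
pieces are partitioned into chains. Take a new vertex $v_Z$ for every cell $Z$,
and form the abstract simplicial complex
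\begin{equation}
\label{e:K}
K=\bigcup_Z \; v_Z*\partial Z .
\end{equation}
Each cone $v_Z*\partial Z$ maps onto $Z$ by a homeomorphism that is the identity
on $\partial Z$. Different cells meet only in their boundaries. Therefore $K$
triangulates the union of all the cubes.

\begin{lemma}
\label{l:cones}
Assume that the pieces can be ordered so that
\begin{enumerate}[(a)]
\item every piece but the first meets the union of the earlier ones in a disk;
and
\item the pieces of every chain appear in their order from one end of the chain
to the other, possibly interleaved with other pieces.
\end{enumerate}
Then $K$ is shellable.
\end{lemma}

\begin{proof}
To a piece $Q$ of a cell $Z$ we assign the tetrahedra $v_Z*t$, where $t$ is a
triangle of $\partial Q$ that is not in a joint. This partitions the tetrahedra
of $K$. We list them piece by piece, in the given order of the pieces.

Fix $Q$ and $Z$, and put $v=v_Z$. Let $D$ be the disk from~(a). Let $J^-$ be the
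joint of $Q$ with an earlier piece and $J^+$ its joint with a later piece. Any
of these three may be absent, in which case we ignore it. By~(b), the earlier
pieces of $Z$ meet $Q$ exactly in $J^-$, and there are no such pieces if $J^-$
is absent. Apply Lemma~\ref{l:nested} to the disks
\[
J^-\subseteq D\subseteq \overline{\partial Q\setminus J^+},
\]
and list the tetrahedra $v*t$ assigned to $Q$ according to the resulting
shelling of $\partial Q$.

We determine the intersection $I$ of $v*t$ with the union of the earlier
tetrahedra. If $t\subseteq D$, then $t\subseteq I$, because $t$ lies in the
boundary of an earlier piece and not in a joint. If $t$ is the first triangle of
$\partial Q$, then $J^-$ is absent and $v$ has not appeared yet. So either
$I=t$, or $v*t$ is the very first tetrahedron.

Otherwise $t$ meets the preceding triangles of $\partial Q$ in a nonempty union
$M$ of edges. We claim that
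\[
I=\begin{cases}
(v*M)\cup t & \text{if } t\subseteq D,\\
v*M & \text{if } t\not\subseteq D.
\end{cases}
\]
Both sets are nonempty unions of triangles, so the claim proves the lemma.

First we check that $v*M\subseteq I$. An edge $e$ of $M$ lies in a triangle $t'$
of $\partial Q$ preceding $t$. If $t'\not\subseteq J^-$, then $v*t'$ is an
earlier tetrahedron. If $t'\subseteq J^-$, then $e$ is a side of $J^-$. In the
boundary of the previous piece of the chain, $e$ then lies in a triangle $t''$
outside the joints, and $v*t''$ is an earlier tetrahedron.

For the opposite inclusion, consider a face of $I$. If it has the form $v*f$,
then $f$ lies in $J^-$ or in another triangle of $\partial Q$ preceding $t$, so
$f\subseteq M$. Otherwise it is a face $f$ of $t$, and we only need to treat the
case $t\not\subseteq D$. Here $f$ lies in $D$ or in a triangle of $\partial Q$
preceding $t$. As all triangles of $D$ precede $t$, we get $f\subseteq M$ again.
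\end{proof}

\section{The construction}
\label{s:construction}

\subsection{Linear formulas}

We write a CNF formula as a sequence of clauses, each of them a sequence of
literals. The occurrences of literals, numbered $1,\dots,N$ from left to right
through the whole formula, are called \emph{slots}. The formula is \emph{linear}
if the following two conditions hold.
\begin{enumerate}[(L1)]
\item Each clause has two or three slots, and their variables are distinct.
\item For each variable $\vx$, each of the literals $\vx$ and $\neg\vx$ occupies
either one slot or two consecutive slots. In the latter case both slots lie in
clauses of size two.
\end{enumerate}

\begin{lemma}
\label{l:linear}
Satisfiability of linear formulas is NP-hard.
\end{lemma}

\begin{proof}
Start with a CNF formula with three literals per clause. As in~\cite{tovey84},
replace each variable that has $r$ occurrences by new variables
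$\vx_1,\dots,\vx_r$, one for each occurrence, and add the clauses
$\neg\vx_i\vee\vx_{i+1}$, with indices modulo $r$. This preserves
satisfiability. In the new formula $\psi$, every variable has exactly three
occurrences, not all of the same sign.

Now replace each occurrence $o$ in $\psi$ by a new unnegated variable $\vy_o$.
For each variable of $\psi$, name its occurrences $o,o',o''$ so that the sign of
$o'$ differs from the other two, and append
\[
(\neg\vy_o\vee\neg\vy_{o'})\wedge(\neg\vy_{o'}\vee\neg\vy_{o''}).
\]
The result is linear. Its satisfying assignments are the sets of occurrences
that meet every clause of $\psi$ and contain no two contradictory literals. Such
a set exists exactly when $\psi$ is satisfiable.
\end{proof}

From now on, $\phi$ is a linear formula with $N$ slots and with variables
$\vx_1,\dots,\vx_n$. We order the slots of each clause cyclically: $s^+$ is
$s+1$ unless $s$ is the last slot of its clause, in which case $s^+$ is the
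first slot of that clause. The inverse of $s\mapsto s^+$ is $s\mapsto s^-$.

\subsection{The pieces}

\paragraph{The table.}
The \emph{table} $T$ consists of the cubes $[a,b,0]$ with $0\le a\le 10N+4$ and
$-10n\le b\le 4$.

\paragraph{Bars, plugs and hooks.}
The \emph{ring} of a clause with slots $p,\dots,q$ is the cycle of integer
points on the boundary of the rectangle $[10p-3,10q+4]\times[0,4]$. Let $s$ be a
slot of this clause, and put $a=10s$ and $a^+=10s^+$. The slot contributes three
pieces; see Figure~\ref{f:clause}.
\begin{itemize}
\item The \emph{bar} $B_s$ consists of $[a,-1,1]$, $[a,0,1]$ and $[a,1,1]$. Its
middle cube is the \emph{neck} of $s$.
\item The \emph{plug} $P_s$ is the cube $[a+1,0,1]$.
\item The \emph{hook} $H_s$ starts with the level~$1$ cubes over $(a,2)$,
$(a+1,2)$, $(a+2,2)$ and $(a+2,1)$. It continues at level~$1$ counterclockwise
along the ring, from $(a+2,0)$ to $(a^+-1,0)$. It ends with the level~$2$ cubes
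over $(a^+-1,0)$, $(a^+,0)$ and $(a^++1,0)$, so it covers the neck and the plug
of $s^+$.

If the slots $s$ and $s+1$ carry the same literal, then $H_s$ also has a
\emph{tail} leading to $B_{s+1}$. The tail consists of the level~$1$ cubes over
$(a+2,-1)$ and over $(a+2,-2),(a+3,-2),\dots,(a+10,-2)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{minipage}{10cm}
\begin{verbatim}
      x =    10                  20
y =  4  2 2 2 2 2 2 2 2 2 2 2 2 2 2 2 2 2 2 . .
y =  3  2 . . . . . . . . . . . . . . . . 2 . .
y =  2  2 . . 1 1 1 . . . . . . . 2 2 2 . 2 . .
y =  1  2 . . B . 1 . . . . . . . B . 2 . 2 . .
y =  0  2 2 2 B P 1 1 1 1 1 1 1 1 B P 2 2 2 . .
y = -1  . . . B . . . . . . . . . B . 2 . . . .
y = -2  . . . W . . . . . . . . . W . 2 2 2 2 2
y = -3  . . . W . . . . . . . . . W . . . . . .

z =  2  . . 2 2 2 . . . . . . . 1 1 1 . . . . .
z =  1  2 2 2 B P 1 1 1 1 1 1 1 1 B P 2 2 2 . .
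z =  0  T T T T T T T T T T T T T T T T T T T T
\end{verbatim}
\end{minipage}
\caption{A clause with slots $1$ and $2$, one symbol per cube. Top: level $1$.
Bottom: the section $y=0$. The digits mark the hooks $H_1$ and $H_2$, the second
one with a tail. The letters mark bars, plugs, cables and the table. Dots are
empty positions.}
\label{f:clause}
\end{figure}

\paragraph{Cables.}
Let $s$ and $s'$ be the first slots occupied by $\vx_i$ and by $\neg\vx_i$. The
\emph{cable} $W_i$ consists of the level~$1$ cubes over the U-shaped path with
straight segments
\[
(10s,-2)\to(10s,-10i)\to(10s',-10i)\to(10s',-2),
\]
modified at crossings as follows. For $j<i$, the paths of $W_i$ and $W_j$ can
meet only in a point $(a,b)$ where a north--south segment of the former crosses
the east--west segment of the latter. At each such point, $W_i$ steps over
$W_j$: instead of $[a,b,1]$ it uses $[a,b-1,2]$, $[a,b,2]$ and $[a,b+1,2]$.

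\medskip

All these sets are $3$-balls. The table is a box. Each of the others can be
built in the order of its description so that every new cube meets the previous
ones in one square.

\subsection{The ropes and the triangulation}
\label{ss:ropes}

The \emph{arm} of a literal is the sequence $B_s,H_s$ if the literal occupies
only the slot $s$. It is $B_s,H_s,B_{s+1},H_{s+1}$ if the literal occupies $s$
and $s+1$. The \emph{rope} of $\vx_i$ is the sequence formed by the arm of
$\neg\vx_i$ in reverse, the cable $W_i$, and the arm of $\vx_i$.

The coordinates give the following complete list of contacts between pieces
other than the table.
\begin{enumerate}[(C1)]
\item Consecutive pieces of a rope share one vertical square at level~$1$.
\item The plug $P_s$ shares its west face with $B_s$ and its east face with
$H_s$.
\item The hook $H_s$ meets $B_{s^+}$ in the west and top faces of the neck, and
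it meets $P_{s^+}$ in the top face of this plug.
\item The hooks $H_s$ and $H_{s^+}$ touch along the top east edge of $P_{s^+}$.
\item At a crossing, two cables share the south, top and north faces of the cube
that is stepped over.
\end{enumerate}
By (L1), the slots $s$ and $s^+$ have different variables. Hence (C1) is the
only kind of contact within a rope, and every rope is a chain. We regard the
table and each plug as a chain of length one.

We define $\cK_\phi$ as the complex~\eqref{e:K} for these chains, and we write
$v_i$ for the apex of the rope of $\vx_i$. The complex has $O(N^2)$ tetrahedra
and can be computed in polynomial time.

\section{Satisfiable implies shellable}
\label{s:sat=>shell}

We first describe a family of orders that satisfy condition~(a) of
Lemma~\ref{l:cones}.

\begin{definition}
\label{d:admissible}
An order of the pieces is \emph{admissible} if
\begin{enumerate}[(i)]
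\item the table is first, and the cables appear in the order $W_1,\dots,W_n$;
\item the pieces of each slot $s$ appear consecutively, either \emph{forward} as
$B_s,P_s,H_s$ or \emph{backward} as $H_s,P_s,B_s$; and
\item every backward slot $s$ appears before the slot $s^-$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{l:admissible}
In an admissible order, every piece other than the table meets the union of the
earlier pieces in a disk.
\end{lemma}

\begin{proof}
The \emph{sole} of a bar, plug or hook is its intersection with $T$. The sole of
$W_i$ is its intersection with $T\cup W_1\cup\dots\cup W_{i-1}$. Each sole is a
strip of squares, with one side branch in the case of a hook with a tail. Thus
it is a disk, and by~(i) it lies in earlier pieces.

A \emph{flap} is a strip of at most three squares that meets the sole in a
single edge, lying on the boundary of both. We show that the intersection in
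question is the sole together with pairwise disjoint flaps. Such a set is a
disk.

Each joint with an earlier piece is a flap, and for cables there is nothing
more. For the pieces of a slot $s$, the contacts (C2) and (C3) add the following
flaps. The last column uses that $s^-$ has not appeared yet, by~(iii).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{6.4cm}|p{5.2cm}}
 & $s$ is forward & $s$ is backward\\ \hline
$B_s$ & the west and top faces of the neck, if $s^-$ is earlier
      & the east face of the neck\\
$P_s$ & its west face, continued by its top face if $s^-$ is earlier
      & its east face\\
$H_s$ & the east face of $P_s$; and the strip of three squares from (C3), if
        $s^+$ is earlier
      & the strip of three squares from (C3), if $s^+$ is earlier
\end{tabular}
\end{center}
In each case these flaps are disjoint from one another and from the joints of
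the piece.

It remains to consider the edge from (C4) at the moment when the later of $H_s$
and $H_{s^+}$ is added. If the later one is $H_s$, then the whole slot $s^+$ is
present. If it is $H_{s^+}$, then $s^+$ is forward by~(iii). In both cases
$P_{s^+}$ is already present, so the edge lies in one of the flaps above.
\end{proof}

\begin{proposition}
\label{p:sat=>shell}
If $\phi$ is satisfiable, then $\cK_\phi$ is shellable.
\end{proposition}

\begin{proof}
Fix a satisfying assignment. We list the pieces in four steps, always inserting
the plug $P_s$ between $B_s$ and $H_s$:
\begin{enumerate}[1.]
\item the table;
\item the arms of the false literals, one after another, each in reverse;
\item the cables $W_1,\dots,W_n$;
\item the arms of the true literals, one after another.
\end{enumerate}
Every rope is traversed from one end to the other, so condition~(b) of
Lemma~\ref{l:cones} holds. Conditions~(i) and~(ii) of
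Definition~\ref{d:admissible} hold too, and the backward slots are those with
false literals.

Condition~(iii) is automatic for a false slot $s$ if $s^-$ is true. Suppose that
$s$ and $s^-$ are both false. Then their clause has a third slot, which is true,
so the clause contains just one such pair. By (L2), the two literals occur
nowhere else. These pairs of arms are therefore pairwise disjoint, and in Step~2
we can put the arm of $s$ before the arm of $s^-$ for each of them. The order is
then admissible, and Lemmas~\ref{l:admissible} and~\ref{l:cones} give a
shelling.
\end{proof}

\section{Intermezzo: the ball and its boundary}
\label{s:ball}

\begin{proposition}
\label{p:ball}
For every linear formula $\phi$, the complex $\cK_\phi$ is a $3$-ball, and all
its grid vertices lie on its boundary.
\end{proposition}

\begin{proof}
List the table, then the cables $W_1,\dots,W_n$, and then all slots forward.
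This order is admissible. By Lemma~\ref{l:admissible}, each step glues a
$3$-ball to a $3$-ball along a disk in their boundaries. So the union of all
pieces, which $\cK_\phi$ triangulates, is a $3$-ball.

An interior grid vertex would be surrounded by eight cubes of this union. Only
the levels $0$, $1$ and $2$ are used, so four of these cubes would form a
$2\times2$ block at level~$1$. The construction contains no such block.
\end{proof}

\section{Shellable implies satisfiable}
\label{s:shell=>sat}

Fix a shelling of $\cK_\phi$. Let $v_i*t_i$ be the last tetrahedron containing
$v_i$. We set $\vx_i$ to TRUE if the triangle $t_i$ lies in the arm of $\vx_i$,
and to FALSE otherwise. The two arms of a rope are disjoint, so a literal of
$\vx_i$ is true whenever its arm contains $t_i$. We fix a clause $\kappa$ and
show that it has a true literal.

A \emph{band} of a cell $Z$ is a set of triangles of $\partial Z$ each of which
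shares two of its edges with other members of the set. We associate the
following bands with $\kappa$.
\begin{itemize}
\item For each slot $s$ of $\kappa$, the bottom, east, top and west faces of the
neck form a band of the rope containing this neck.
\item For each slot $s$ of $\kappa$, the same four faces of $P_s$ form a band of
$P_s$.
\item The top faces of the table cubes over the ring of $\kappa$ form an
annulus. From each of its four corner squares we discard the triangle with two
edges on the boundary of the annulus, if there is one. The remaining triangles
form a band of $T$.
\end{itemize}
Deleting the neck of $s$ splits its rope into two disjoint unions of cubes. The
one containing $H_s$ lies in the arm of the literal in the slot $s$. The
triangles of the boundary of the rope that lie in this part form the \emph{cap}
of $s$. In particular, the cap contains all triangles of $\partial H_s$ outside
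the joints.

Let $\cS$ be the set of all tetrahedra $v_Z*t$, where $t$ belongs to one of the
above bands of $Z$, or $Z$ is the rope passing through a slot of $\kappa$ and
$t$ belongs to the cap of that slot.

\begin{claim}
\label{c:covered}
Every triangle in one of the above bands lies in two tetrahedra of $\cS$.
\end{claim}

\begin{proof}
We look at the other side of each band; compare the section in
Figure~\ref{f:clause}.

The bottom face of the neck of $s$ is not a corner square of the annulus, so it
is in the band of $T$. The east face is in the band of $P_s$. The top and west
faces are in the cap of $s^-$.

The bottom face of $P_s$ is likewise in the band of $T$. The west face is in the
band of the neck of $s$, the east face is in the cap of $s$, and the top face is
in the cap of $s^-$.

Finally, each square of the annulus is a bottom face of the neck, the plug or
the hook of some slot of $\kappa$. Hence it is in the corresponding band or cap.
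\end{proof}

Let $F=v_Z*t$ be the member of $\cS$ that comes last in the shelling.

Suppose that $t$ is in one of the bands of $Z$. Let $e$ and $e'$ be two edges
that $t$ shares with other triangles of that band, and let $u$ be their common
vertex. The triangles of $F$ containing $u$ are $v_Z*e$, $v_Z*e'$ and $t$. Each
of them lies in another member of $\cS$; for $t$ this is Claim~\ref{c:covered}.
By Lemma~\ref{l:closing}, the grid vertex $u$ is interior. This contradicts
Proposition~\ref{p:ball}.

Therefore $Z$ is the rope of some variable $\vx_i$, and $t$ is in the cap of a
slot $s$ of $\kappa$ on this rope. Each of the three triangles adjacent to $t$
in $\partial Z$ is in the same cap or in the band of the neck of $s$. So each
triangle of $F$ containing $v_i$ lies in another member of $\cS$. By
Lemma~\ref{l:closing}, $F$ is the last tetrahedron containing $v_i$, that is,
$t=t_i$. Since $t$ lies in the arm of the literal in the slot $s$, this literal
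is true. As $\kappa$ was arbitrary, $\phi$ is satisfiable.

\begin{proof}[Proof of Theorem~\ref{t:main}]
From a linear formula $\phi$ we compute $\cK_\phi$ in polynomial time. It is a
$3$-ball by Proposition~\ref{p:ball}. By Proposition~\ref{p:sat=>shell} and the
argument of this section, it is shellable exactly when $\phi$ is satisfiable.
Taking a cone $d-3$ times gives a $d$-ball with the same property. Now
Lemma~\ref{l:linear} yields~(iii). A triangulated $d$-ball is both a manifold
with boundary and a pseudomanifold with boundary, so (ii) and~(i) follow.
\end{proof}

\end{document}
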